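\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Frequency conversion in coherently prepared media: ultimate limit and exact solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest sum-frequency yield that a given number of resonant three-level atoms can produce from two depleted pump pulses. An explicit upper bound is derived from the full Maxwell-Bloch equations, with no adiabatic approximation. It holds for all pulse shapes, detunings and phase mismatches, and allows for inhomogeneous broadening and spontaneous decay. For long pulses in a lossless medium it is reached by exact solutions with tailored detunings and mismatch, in which the atoms start and end in the ground state. The optimum atomic state is the dark state when the three squared Rabi frequencies can form a triangle, and a state of maximum coherence otherwise. Two pumps of equal photon flux are converted completely at a finite density-length product, whose least value is found explicitly. The known solutions require an infinite one. Complete conversion at finite length is shown to occur in a uniform medium as well.
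\end{abstract}

\maketitle

\section{Introduction}

Atomic coherence allows light to be converted efficiently in a thin vapor. In schemes based on electromagnetically induced transparency (EIT) \cite{harris}, interference removes the resonant absorption and refraction but leaves the nonlinearity. In schemes based on maximum coherence \cite{jain}, the atoms are held in an equal superposition of two states, and the conversion is over before phase mismatch matters. The merit of both is the small number of atoms they need. Here we find how small this number can be in a three-level medium when both pumps may be depleted.

The closest earlier work is that of Korsunsky and Fleischhauer \cite{KF}. They solved the propagation problem in the adiabatic limit, for a uniform and lossless medium, by reducing it to canonical equations. For pumps of equal photon flux they showed that both schemes give complete conversion, though only as the length tends to infinity. They also noted that their solutions omit the group delay and leave the atoms in a state that conflicts with the photon balance. The method was extended to two-photon pumping in Ref.~\cite{KHMB}. Neither work bounds what other schemes could achieve.

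Optimum results are known in other regimes. Stefanatos \textit{et al.} \cite{stef} found the best spatial profile of undepleted control fields for converting a weak signal in a double-$\Lambda$ medium. Graded detunings have been applied to weak-signal conversion in Ref.~\cite{jia}. For strong fields with a fixed nonlinear coupling, a graded phase mismatch gives robust conversion \cite{porat}, and the time-optimal transfer in a 1:2 resonance diverges logarithmically with the required accuracy \cite{zhu}. In a resonant medium the coupling is not fixed. It depends on the atomic state, which can be optimized at every point.

We carry out this optimization for the atomic model of Ref.~\cite{KF}. The main results are the bound (\ref{bound}), the optimum yield (\ref{main}) for a given pulse shape, and the least density-length product (\ref{Zc}) for complete conversion. The dark-state solution of Ref.~\cite{KF} turns out to be optimal in one zone of the medium only.

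Section II introduces the model and recalls the EIT solution. The bound is derived in Sec.~III. In Sec.~IV we construct exact solutions that reach it and compare them with the known ones.

\section{Three-wave mixing in a driven 3-level medium}

\subsection{Maxwell-Bloch equations}

Three fields with frequencies $\omega_1$, $\omega_2$ and $\omega_3=\omega_1+\omega_2$ drive the transitions $|1\rangle$--$|2\rangle$, $|2\rangle$--$|3\rangle$ and $|1\rangle$--$|3\rangle$. They have complex Rabi frequencies $\Omega_j$, coupling strengths $\mu_j>0$ and photon fluxes $\eta_j=|\Omega_j|^2/\mu_j$. We use the retarded time $t$ and the coordinate $\zeta=\frac12\int_0^zN\,dz'$, where $N$ is the atomic density in the normalization of Ref.~\cite{KF}. The value $\zeta=L$ at the exit measures the density-length product. With $\hbar=1$,
\begin{align}
H={}&-\delta_2|2\rangle\langle2|-\delta_3|3\rangle\langle3|
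-\bigl(\Omega_1|2\rangle\langle1|\notag\\
&+\Omega_2e^{i\theta}|3\rangle\langle2|+\Omega_3|3\rangle\langle1|+\text{H.c.}\bigr),\label{H}
\end{align}
and the equations of motion are
\begin{gather}
\partial_t\rho=-i[H,\rho]+R,\qquad \partial_\zeta\Omega_j=i\mu_j\rho_j,\label{MB}\\
(\rho_1,\rho_2,\rho_3)=(\rho_{21},\,e^{-i\theta}\rho_{32},\,\rho_{31}).\notag
\end{gather}
The pump fluxes at $\zeta=0$ are $\eta_{10}$ and $\eta_{20}$, and no $\omega_3$ field is incident.

In a uniform medium the detunings $\delta_{2,3}$ are constant and the background mismatch gives $\theta=\Delta k\,z$. We allow $\delta_2$, $\delta_3$ and $\theta$ to be arbitrary real functions of $\zeta$ and $t$ and call them the controls. Physically they stand for Stark shifts and a tailored background refraction.

The term $R$ describes relaxation. We assume only that $\rho\ge0$, $\mathrm{tr}\rho\le1$ and
\begin{equation}
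R_{11}\ge0,\qquad R_{33}\le0.\label{R}
\end{equation}
This covers dephasing, spontaneous decay and loss from the excited levels. With inhomogeneous broadening each frequency class has its own detunings, and $\rho$ denotes the average over the classes. The equations of the next subsection do not contain the detunings and hold for this average.

\subsection{Photon currents}

We introduce the populations $p_n=\rho_{nn}$ and write
\begin{equation}
b_j=\Omega_j^*\rho_j=r_j+if_j
\end{equation}
with $r_j$, $f_j$ real. Equations (\ref{MB}) give
\begin{align}
\partial_\zeta\eta_j&=-2f_j,\label{flux}\\
\partial_tp_1&=-2(f_1+f_3)+R_{11},\label{p1}\\
\partial_tp_3&=2(f_2+f_3)+R_{33}.\label{p3}
\end{align}
Thus $f_j$ is the current of photons absorbed from field $j$. Positivity of $\rho$ implies
\begin{equation}
|b_j|^2\le\mu_j\eta_jx_j,\quad (x_1,x_2,x_3)=(p_1p_2,p_2p_3,p_1p_3),\label{pos}
\end{equation}
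with equality for pure states.

In a stationary state with $R=0$ a single current $f_1=f_2=-f_3$ flows around the loop. With $J=\eta_3$, the squared Rabi frequencies are then
\begin{equation}
w(J)=\bigl(\mu_1(\eta_{10}-J),\ \mu_2(\eta_{20}-J),\ \mu_3J\bigr).\label{w}
\end{equation}
Here $0\le J\le J_m=\min(\eta_{10},\eta_{20})$. We put $S=w_1+w_2+w_3$.

\subsection{EIT with depleted pumps}

For vanishing detunings and mismatch, the dark state has $(p_3,p_1,p_2)=(w_1,w_2,w_3)/S$ and carries the current $\sqrt{w_1w_2w_3}/S$. For $\eta_{10}=\eta_{20}=\eta_0$ we write
\[
J=\eta_0\sin^2\vartheta,\quad m=\mu_1+\mu_2,\quad g=\sqrt{\mu_1\mu_2\mu_3}.
\]
Integration of Eq.~(\ref{flux}) gives $\zeta=Z_{\rm EIT}(\vartheta)$, with
\begin{equation}
Z_{\rm EIT}=\frac{\sqrt{\eta_0}}{g}\bigl[\mu_3\,\mathrm{Arth}(\sin\vartheta)+(m-\mu_3)\sin\vartheta\bigr].\label{EIT}
\end{equation}
This is the solution of Ref.~\cite{KF}. (Its arXiv version prints the last term with the opposite sign. The sign above is the one that agrees with its small-signal limit.) The length diverges as $J\to\eta_0$, and the same is true of the maximum-coherence solution given there.

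\section{Limit on the conversion}

\subsection{Maximum current}

Equation (\ref{pos}) shows that the three transitions compete for the same populations. We therefore ask how large the least of the three numbers $w_jx_j$ can be, for given $w_j>0$.

Let $u=(p_3,p_1,p_2)$, so that $u_j$ is the population of the level that field $j$ does not touch. Then $x_j=u_ku_l$, where $\{j,k,l\}=\{1,2,3\}$. A bar will denote an average over any collection of vectors $u\ge0$ with $\sum u_j\le1$. There are two cases.

\textit{Balanced fields.} Suppose that no $w_j$ exceeds the sum of the other two. There are then plane vectors $\mathbf e_j$ of lengths $w_j$ that add up to zero, and the numbers $\sigma_j=S-2w_j$ are nonnegative with sum $S$. We use the identity
\begin{equation}
\Bigl(\sum_ju_j\Bigr)^2-\frac{S}{w_1w_2w_3}\sum_j\sigma_jw_jx_j
=\Bigl|\sum_j\frac{u_j}{w_j}\mathbf e_j\Bigr|^2,\label{id}
\end{equation}
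which is a form of Kooi's triangle inequality \cite{bottema}. To check it, note that on both sides $u_j^2$ has coefficient one, and $u_ku_l/(w_kw_l)$ has coefficient
\[
2w_kw_l-S\sigma_j=w_j^2-w_k^2-w_l^2=2\mathbf e_k\cdot\mathbf e_l .
\]
The right-hand side of Eq.~(\ref{id}) is nonnegative. After averaging,
\[
\min_jw_j\bar x_j\le\sum_j\frac{\sigma_j}{S}w_j\bar x_j\le\frac{w_1w_2w_3}{S^2}.
\]
Equality holds for the dark state, $u_j=w_j/S$.

\textit{One dominant field.} Suppose that $w_j\ge w_k+w_l$. We have $x_k+x_l=u_j(u_k+u_l)\le1/4$, and hence
\[
\min(w_k\bar x_k,w_l\bar x_l)\le\frac{\bar x_k+\bar x_l}{1/w_k+1/w_l}\le\frac{w_kw_l}{4(w_k+w_l)}.
\]
Equality holds for
\begin{equation}
u_j=\frac12,\qquad u_{k,l}=\frac{w_{k,l}}{2(w_k+w_l)}.\label{umc}
\end{equation}
For these populations $w_jx_j$ is larger than the other two products by the factor $w_j/(w_k+w_l)\ge1$. A pure state of this kind has maximum coherence between the level not touched by the dominant field and a superposition of the other two.

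Together the two cases give the sharp inequality
\begin{equation}
\min_jw_j\bar x_j\le F(w)^2,\label{lemma}
\end{equation}
where
\begin{equation}
F=\begin{cases}
\dfrac{\sqrt{w_1w_2w_3}}{w_1+w_2+w_3},&\text{balanced fields},\\[3mm]
\dfrac12\sqrt{\dfrac{w_kw_l}{w_k+w_l}},&w_j\ge w_k+w_l .
\end{cases}\label{F}
\end{equation}
Both $F$ and the optimum populations are continuous across the boundaries between the cases. We define
\begin{equation}
Z(J)=\int_0^J\frac{dJ'}{2F(w(J'))},\qquad Z_c=Z(J_m).\label{Z}
\end{equation}
The choice $u_j=1/3$ in Eq.~(\ref{lemma}) shows that $F\ge\frac13\min_j\sqrt{w_j}$. Hence $Z_c$ is always finite. Let $J_*(\zeta;\eta_{10},\eta_{20})$ be the inverse of $Z$ for $\zeta\le Z_c$, and $J_m$ for $\zeta>Z_c$. This function is continuous in its arguments.

\subsection{Atoms initially in the ground state}

We now treat arbitrary time-dependent solutions of Eqs.~(\ref{MB}). Let all atoms be in $|1\rangle$ at $t=0$. A bar denotes the average over $0\le t\le T$, and $n_j=T\bar\eta_j$ is the number of photons per unit area that have passed by time $T$. We set $J=\bar\eta_3$, and a prime means $d/d\zeta$.

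Since $p_1(T)\le p_1(0)$ and $p_3(T)\ge p_3(0)$, the averages of Eqs.~(\ref{p1}) and (\ref{p3}), with Eq.~(\ref{R}), give
\begin{equation}
J'=-2\bar f_3\le2\bar f_j\qquad(j=1,2).\label{MR}
\end{equation}
By Eq.~(\ref{flux}), $\bar\eta_j+J$ cannot increase with $\zeta$ for $j=1,2$. Therefore $\mu_j\bar\eta_j\le w_j(J)$ for all three fields, where $w$ is evaluated with the mean input fluxes. The Cauchy-Schwarz inequality and Eq.~(\ref{pos}) yield
\[
|\bar f_j|^2\le\mu_j\bar\eta_j\bar x_j\le w_j(J)\,\bar x_j .
\]
Combining this with Eqs.~(\ref{MR}) and (\ref{lemma}), we find
\begin{equation}
J'\le2F(w(J)).
\end{equation}
Thus $dZ(J)/d\zeta\le1$ wherever $0<J<J_m$. Since $J(0)=0$, we obtain
\begin{equation}
n_3(L)\le T\,J_*\Bigl(L;\frac{n_{10}}T,\frac{n_{20}}T\Bigr).\label{bound}
\end{equation}
This holds for every $T$, all input pulses and all controls, and with any broadening and any relaxation obeying Eq.~(\ref{R}).

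As a simple consequence, $F\le\sqrt{w_1}/2$ shows that converting every $\omega_1$ photon within the time $T$ requires
\begin{equation}
\frac{n_3}{L}\le\frac T2\sqrt{\mu_1\bar\eta_{10}}.\label{merit}
\end{equation}
This turns the order-of-magnitude figure of merit of Ref.~\cite{KF}, the pulse duration times the Rabi frequency, into a strict limit.

\subsection{Prepared atoms and shaped pulses}

Consider next a time interval of length $\tau$, with the atoms initially in any state. A population changes by at most one, so Eq.~(\ref{MR}) is replaced by $J'\le2\bar f_j+1/\tau$. Put $h=L/\tau$ and $K=J+(L-\zeta)/\tau$. Then
\[
K'\le2\min(\bar f_1,\bar f_2,-\bar f_3).
\]
Moreover $\bar\eta_j\le\bar\eta_{j0}+h-K$ for $j=1,2$, and $\bar\eta_3\le K$. The preceding argument thus applies to $K$, with both input fluxes raised by $h$. Let $Z_h$ be the function (\ref{Z}) for the raised fluxes. Since $K(0)=h$ and $K(L)=J(L)$,
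\begin{equation}
J(L)\le J_*\bigl(L+Z_h(h);\bar\eta_{10}+h,\bar\eta_{20}+h\bigr),\label{prep}
\end{equation}
where $Z_h(h)=O(\sqrt h)$.

Now let the input amplitudes be smooth, nonvanishing functions of $s=t/T$ on $0\le s\le1$. Divide this interval into $M$ equal parts and apply Eq.~(\ref{prep}) to each. Letting first $T$ and then $M$ tend to infinity, we find
\begin{equation}
\limsup_{T\to\infty}\frac{n_3(L)}T\le\int_0^1J_*\bigl(L;\eta_{10}(s),\eta_{20}(s)\bigr)\,ds.\label{shape}
\end{equation}
The estimate is uniform in the controls and in the initial atomic state.

\section{Exact solutions for resonant 3-wave mixing}

In this section $R=0$ and there is no inhomogeneous broadening, so the atoms are described by amplitudes $c_n$.

\subsection{General construction}

We prescribe the evolution and then solve for the controls, as is done for single quantum systems in inverse engineering \cite{sta}. Choose populations $p_n(\zeta,t)>0$ with sum one, and a function $J(\zeta,t)$ that vanishes at $\zeta=0$. Define $\eta_3=J$ and
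\begin{align}
\eta_1&=\eta_{10}-J+\partial_t\!\int_0^\zeta p_1\,d\zeta',\notag\\
\eta_2&=\eta_{20}-J-\partial_t\!\int_0^\zeta p_3\,d\zeta'.\label{etas}
\end{align}
With $f_j=-\frac12\partial_\zeta\eta_j$, Eqs.~(\ref{flux})--(\ref{p3}) hold identically. The last terms in Eqs.~(\ref{etas}) count the photons stored in the atoms. They describe the group delay, which is missing in the adiabatic treatment.

Suppose that $\eta_j>0$ for $\zeta>0$ and that
\begin{equation}
f_j^2\le\mu_j\eta_jx_j .\label{adm}
\end{equation}
Set $r_j=(\mu_j\eta_jx_j-f_j^2)^{1/2}$, $\beta_j=\arg(r_j+if_j)$ and
\[
\varphi_j=\varphi_{j0}(t)+\int_0^\zeta\frac{r_j}{\eta_j}\,d\zeta',\qquad\chi_j=\varphi_j+\beta_j .
\]
Here $\varphi_{10}$ and $\varphi_{20}$ are the input phases and $\varphi_{30}$ is a constant. We take
\begin{align}
\Omega_j&=\sqrt{\mu_j\eta_j}\,e^{i\varphi_j},\notag\\
c&=e^{i\xi}\bigl(\sqrt{p_1},\sqrt{p_2}\,e^{i\chi_1},\sqrt{p_3}\,e^{i\chi_3}\bigr),\label{sol}
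\end{align}
with $\partial_t\xi=(r_1+r_3)/p_1$, and the controls
\begin{align}
\theta&=\chi_3-\chi_1-\chi_2,\notag\\
\delta_2&=\partial_t\chi_1+\frac{r_1+r_3}{p_1}-\frac{r_1+r_2}{p_2},\label{controls}\\
\delta_3&=\partial_t\chi_3+\frac{r_1+r_3}{p_1}-\frac{r_2+r_3}{p_3}.\notag
\end{align}

These choices give $\Omega_j^*\rho_j=r_j+if_j=b_j$. Hence $\partial_\zeta\Omega_j=i\Omega_jb_j/\eta_j=i\mu_j\rho_j$, which is the field equation. The Schr\"odinger equation, multiplied by $c_n^*$, reads
\begin{align*}
c_1^*\partial_tc_1&=i(b_1+b_3),\\
c_2^*\partial_tc_2&=i(b_1^*+b_2+\delta_2p_2),\\
c_3^*\partial_tc_3&=i(b_2^*+b_3^*+\delta_3p_3).
\end{align*}
The real parts are the population equations, which are already satisfied. The imaginary parts are the equations for $\xi$, $\delta_2$ and $\delta_3$. Thus Eqs.~(\ref{etas})--(\ref{controls}) solve the full Maxwell-Bloch equations whenever the phases are well defined and differentiable in $t$. The only restriction on the rate of conversion is Eq.~(\ref{adm}).

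\subsection{Preparation of the atoms and return to the ground state}

We next show that any profile of pure states $|\psi_i(\zeta)\rangle$ can be turned exactly into any other profile $|\psi_f(\zeta)\rangle$, up to a phase at each $\zeta$. The back-action of the atoms on the light is included.

Let us first ignore the radiated fields. We call a resonant input pulse with $\int\Omega\,dt=\pi/4$ a half pulse. A Stark pulse with $\int\delta_n\,dt=\alpha$, applied while the input is off, is a kick $\alpha$ on level $n$. Kicks may depend on $\zeta$. Let $U(\alpha)$, with $\alpha=(\alpha_1,\dots,\alpha_4)$, be the evolution under the following steps:
\begin{enumerate}
\item two half pulses at $\omega_1$, with a kick $\alpha_1$ on level 2 between them;
\item two half pulses at $\omega_2$, with a kick $\alpha_2$ on level 3 between them;
\item kicks $\alpha_3$ and $\alpha_4$ on levels 2 and 3.
\end{enumerate}
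The state $U(\alpha)|1\rangle$ has
\[
p_1=\sin^2\frac{\alpha_1}2,\qquad p_2=\cos^2\frac{\alpha_1}2\,\sin^2\frac{\alpha_2}2,
\]
and $\alpha_{3,4}$ shift its two relative phases. Every pure state therefore has this form, and the $\alpha$'s are smooth coordinates near $\alpha^0=(\pi/2,\pi/2,0,0)$. Reversing the order and the signs of the steps gives $U^{-1}$. A static $\theta(\zeta)$ only conjugates $U$ by a known phase on level 3 and changes none of this.

Write $|\psi_{i,f}\rangle=U(\alpha^{i,f})|1\rangle$ and apply the sequence
\begin{equation}
U(\alpha^f)\,U(\alpha^0)^{-1}\,U(\alpha)\,U(\alpha^i)^{-1},\label{seq}
\end{equation}
where $\alpha(\zeta)$ is still to be chosen near $\alpha^0$.

We now restore the radiated fields. Compress the sequence to a total duration $\tau$ and use $t/\tau$ as the time variable. The Schr\"odinger equation then contains the fields $V_j=\tau\Omega_j$ but not $\tau$ itself, while
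\begin{equation}
V_j=V_j|_{\zeta=0}+i\tau\mu_j\int_0^\zeta\rho_j\,d\zeta'.\label{V}
\end{equation}
By the Dyson series, $\rho$ depends smoothly on $V$ and $\alpha$ in the supremum norm. On bounded sets its first and second derivatives have bounds that do not depend on $\psi_{i,f}$. For small $\tau$, Eq.~(\ref{V}) is thus a contraction, and its solution is smooth in $\tau$ and $\alpha$.

Apply $U(\alpha^0)U(\alpha^f)^{-1}$ to the true final state and call the coordinates of the result $\tilde\alpha(\zeta)$. At $\tau=0$ we have $\tilde\alpha=\alpha$. Hence $\tilde\alpha=\alpha+\tau E[\alpha]$, where $E$ is bounded and Lipschitz in a fixed ball around $\alpha^0$. For small $\tau$ the contraction principle gives a solution of
\[
\alpha=\alpha^0-\tau E[\alpha].
\]
For this choice $\tilde\alpha=\alpha^0$, and the final state is exactly $|\psi_f(\zeta)\rangle$.

The admissible $\tau$, and with it the number of photons used, depends only on $L$ and the $\mu_j$. Equations (\ref{MB}) contain no time derivative of the fields, so the atomic state and the input determine the fields at each instant. Every solution below can therefore be started from the ground state, and ended in it, at a cost independent of its duration.

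\subsection{Optimum stationary conversion}

\subsubsection{Atomic state and detunings}

For constant inputs we take $J=J_*(\zeta)$, $\zeta\le Z_c$, and the optimum populations of Sec.~III\,A. Then $f_1=f_2=-f_3=F$, and Eq.~(\ref{adm}) holds. The resulting solution is time independent and gives equality in Eq.~(\ref{bound}).

Where the fields are balanced, all $r_j$ vanish. The detunings are zero, $\theta$ is constant, and we recover the EIT solution. Where field $j$ dominates, $r_k=r_l=0$ and
\[
r_j=\frac{F\Lambda}{\sqrt{w_k+w_l}},\qquad\Lambda=\sqrt{w_j-w_k-w_l}.
\]
Equations (\ref{controls}) then give
\begin{equation}
\frac{(\delta_2,\delta_3)}{\Lambda}=
\begin{cases}
\Bigl(\sqrt{\frac{w_3}{w_2}}-\sqrt{\frac{w_2}{w_3}},\ \sqrt{\frac{w_3}{w_2}}\Bigr),&j=1,\\[2mm]
\Bigl(-\sqrt{\frac{w_1}{w_3}},\ -\sqrt{\frac{w_3}{w_1}}\Bigr),&j=2,\\[2mm]
\Bigl(\sqrt{\frac{w_1}{w_2}},\ \sqrt{\frac{w_1}{w_2}}-\sqrt{\frac{w_2}{w_1}}\Bigr),&j=3.
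\end{cases}\label{det}
\end{equation}

These detunings can diverge at the entrance and, for $\eta_{10}\ne\eta_{20}$, at the exit. To avoid this, one may use the dark state within a distance $\epsilon$ in $J$ of these points, with a jump of $\theta$ at the interface. Its current vanishes there only as a square root, so the length grows by $O(\sqrt\epsilon)$. Complete conversion is thus possible with bounded static controls at lengths arbitrarily close to $Z_c$, and it is impossible below $Z_c$.

\subsubsection{Depletion of both pumps}

Let $\eta_{10}=\eta_{20}=\eta_0$ and $\mu_1\le\mu_2$. For $\mu_1>\mu_2$, exchange the two in the formulas for the length. The medium splits into three zones, with boundaries at
\[
\sin^2\vartheta_1=\frac{\mu_2-\mu_1}{\mu_2-\mu_1+\mu_3},\qquad\sin^2\vartheta_2=\frac{m}{m+\mu_3}.
\]
The $\omega_2$ field dominates in the first zone, the fields are balanced in the second, and the $\omega_3$ field dominates in the third. The integral (\ref{Z}) gives
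\begin{align}
Z_c={}&2\sqrt{\eta_0}\int_0^{\vartheta_1}\sqrt{\frac{\sin^2\vartheta}{\mu_1}+\frac{\cos^2\vartheta}{\mu_3}}\;d\vartheta\notag\\
&+Z_{\rm EIT}(\vartheta_2)-Z_{\rm EIT}(\vartheta_1)\notag\\
&+2\sqrt{\frac{m\eta_0}{\mu_1\mu_2}}\,\cos\vartheta_2 .\label{Zc}
\end{align}
The first term is an elliptic integral of the second kind. In the last zone
\begin{equation}
\eta_0-J=\frac{\mu_1\mu_2}{4m}(Z_c-\zeta)^2 .
\end{equation}

The reason for the finite length is simple. As the pumps fade, the dark state approaches $|2\rangle$ and its coherences vanish with them. The optimum state keeps $p_2=1/2$, so both pump amplitudes fall linearly to zero.

For a weak $|1\rangle$--$|2\rangle$ coupling, $\mu_1\ll\mu_2,\mu_3$, the EIT zone shrinks to a point and $Z_c\to2\sqrt{\eta_0/\mu_1}$. The limit (\ref{merit}) is then reached. Table \ref{tab} evaluates the formulas for the couplings used in the figures of Ref.~\cite{KF}.

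\begin{table}[ht]
\caption{Density-length product $\zeta$, in units of $\sqrt{\eta_0/\mu_3}$, needed for a given conversion. Parameters: $\mu_1/\mu_3=0.05$, $\mu_2/\mu_3=0.5$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$J/\eta_0$ & 0.9 & 0.99 & 0.999 & 1\\
\hline
EIT, Eq.~(\ref{EIT}) & 8.8 & 16.1 & 23.4 & $\infty$\\
Optimum, Eq.~(\ref{Z}) & 6.8 & 8.8 & 9.5 & 9.8
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Strong coupling field}

If $\mu_2(\eta_{20}-\eta_{10})\ge\mu_+\eta_{10}$, where $\mu_+=\max(\mu_1,\mu_3)$, the $\omega_2$ field dominates everywhere. Then
\begin{equation}
Z_c=2\sqrt{\eta_{10}}\int_0^{\pi/2}\sqrt{\frac{\sin^2\vartheta}{\mu_1}+\frac{\cos^2\vartheta}{\mu_3}}\;d\vartheta ,
\end{equation}
independently of the drive strength. EIT with an undepleted drive needs the length $\frac\pi2\sqrt{\mu_2\eta_{20}/\mu_1\mu_3}$ \cite{KF}. At the same drive the optimum is shorter by a factor of at least $\frac12\sqrt{\mu_2\eta_{20}/\mu_+\eta_{10}}$, which grows without bound.

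\subsection{Shaped pulses}

We now reach the limit (\ref{shape}) with bounded controls. Put $X=\sqrt J$, fix a small $\epsilon>0$, and consider the compact region $0\le s\le1$, $0\le X^2\le(1-\epsilon)J_m(s)$. There the optimum populations and the function $v_*=F/X$ are continuous, and $v_*$ is positive. At $X=0$ it equals $\sqrt{\mu_3}/2$. With $v=v_*$ these functions satisfy
\begin{equation}
v^2\le\mu_3x_3,\qquad X^2v^2\le w_jx_j\quad(j=1,2).\label{v}
\end{equation}

Reduce $v$ by the factor $1-\epsilon/2$, and mix a fraction $\epsilon/4$ of $(\frac13,\frac13,\frac13)$ into the populations. All three inequalities become strict throughout the region. By compactness they remain strict when $p_n>0$ and $v\ge(1-\epsilon)v_*$ are replaced by close smooth functions of $X$ and $s$.

Two adjustments are needed at the edges. First, cut $v$ off smoothly between $X^2=(1-2\epsilon)J_m$ and $X^2=(1-\epsilon)J_m$. Second, write $v=-\sqrt{\mu_3x_3}\sin\beta_3$, and in a thin layer at $X=0$ change $\beta_3$ smoothly so that it equals $-\pi/2$ near $X=0$. This only raises $v$. The last two inequalities (\ref{v}) stay strict if the layer is thin enough, because their left-hand sides vanish at $X=0$. Now $r_3=0$ near the entrance, so $r_3/\eta_3$ is smooth everywhere.

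Solve $\partial_\zeta X=v(X,s)$ with $X(0,s)=0$. Since $v\ge(1-\epsilon)v_*$ below the cutoff,
\begin{equation}
X^2(L,s)\ge\min\bigl\{J_*((1-\epsilon)L),\,(1-2\epsilon)J_m\bigr\}.\label{low}
\end{equation}
Insert $J=X^2$ and these populations into Eqs.~(\ref{etas}), with $s=t/T$. The storage terms and their $\zeta$-derivatives are $O(1/T)$. For large $T$, the fluxes $\eta_{1,2}$ therefore stay positive and Eq.~(\ref{adm}) remains strict for $j=1,2$. For $j=3$ nothing changes. We obtain an exact solution with smooth, bounded controls, which are static if the inputs are constant. The sequences of Sec.~IV\,B connect it to the ground state at both ends.

Letting $\epsilon\to0$ in Eq.~(\ref{low}) and using Eq.~(\ref{shape}), we arrive at
\begin{equation}
\lim_{T\to\infty}\ \sup\frac{n_3(L)}T=\int_0^1J_*\bigl(L;\eta_{10}(s),\eta_{20}(s)\bigr)\,ds .\label{main}
\end{equation}
The supremum runs over all controls and initial atomic states. It is approached by solutions in which the atoms start and end in $|1\rangle$, with a number of extra photons independent of $T$. For these solutions $n_1+n_3$ and $n_2+n_3$, counted over the whole sequence, are exactly conserved, and no energy is left in the medium.

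For constant inputs Eq.~(\ref{main}) shows that the bound (\ref{bound}) cannot be improved for long pulses. For matched pumps of any envelope, the total energy efficiency tends to unity once $L$ reaches the value (\ref{Zc}) at the peak flux.

\subsection{Uniform medium}

Finally we show that a finite conversion length does not require graded controls. Let $\eta_{10}=\eta_{20}=1$; other values follow by scaling $\Omega_j$, $\delta_n$ and $\zeta$ by $\sqrt{\eta_0}$. We assume $\mu_1\mu_2<\mu_3^2$, which includes the parameters of Table \ref{tab}. With $A=g/\mu_2$ and $B=g/\mu_1$, choose
\begin{equation}
\delta_2=-A,\qquad\delta_3=B-A,\qquad\theta=\kappa\zeta,\label{uni}
\end{equation}
where $\kappa$ solves
\begin{equation}
\kappa^3+(A+B)\kappa^2+(\mu_3-m)\kappa=2g.\label{cubic}
\end{equation}
The left-hand side vanishes at $\kappa=0$. At $\kappa=g^{1/3}$ it exceeds $2g$ by $(g^{2/3}+m)(\mu_3-g^{2/3})/g^{1/3}>0$. There is thus a root for which $\nu=\kappa^3/2g$ lies in $(0,\frac12)$.

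We use the Hamiltonian method of Ref.~\cite{KF}, which is exact for stationary solutions. Let the atoms occupy an eigenstate of $H$ with simple eigenvalue $\lambda$, and put $\Phi=\varphi_1+\varphi_2+\theta-\varphi_3$. The Hellmann-Feynman theorem turns the field equations into
\[
J'=-\partial_\Phi\lambda,\qquad\Phi'=\partial_J\lambda+\kappa,
\]
so $\lambda+\kappa J$ is conserved. The eigenvalue is a zero of
\begin{align*}
P={}&\lambda(\lambda+\delta_2)(\lambda+\delta_3)-w_1(\lambda+\delta_3)-w_2\lambda\\
&-w_3(\lambda+\delta_2)+2\sqrt{w_1w_2w_3}\cos\Phi .
\end{align*}
Substitute $\lambda=A+\kappa y$, with $y=1-J$. Using $AB=\mu_3$ and Eq.~(\ref{cubic}), we find
\begin{align*}
P&=2gy\sqrt J\,\bigl[\cos\Phi-\sqrt J(1+\nu y)\bigr],\\
\partial_\lambda P&=yD,\qquad D=\frac{2g}\kappa-\kappa^2+\kappa(A+B)+3\kappa^2y .
\end{align*}
Since $\kappa^3<2g$, $D$ is positive. Hence $A+\kappa$ is a simple eigenvalue at the entrance, and the eigenvalue stays simple for $J<1$. At the entrance $|\rho_{31}|=\sqrt{\mu_1\mu_2}/D\ne0$, so $J$ starts to grow.

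The condition $P=0$ gives $\sin^2\Phi=yQ$, with
\[
Q=1-2\nu+\nu(2-\nu)y+\nu^2y^2>0 .
\]
Therefore $J'=2g\sqrt{JyQ}/D$. With $J=\sin^2\vartheta$ and $y=\cos^2\vartheta$, the solution is
\begin{equation}
\zeta=\frac1g\int_0^\vartheta\frac{D}{\sqrt Q}\,d\vartheta' .\label{unisol}
\end{equation}
The integrand is bounded, so both pumps are exhausted at a finite length. The logarithm of Eq.~(\ref{EIT}) is absent because two dressed levels meet at the point of complete conversion.

For $\mu_1\to0$ the length tends to
\[
\frac{\pi}{2g}\sqrt{(\mu_3-\mu_2)^2+8\mu_2\mu_3},
\]
which for $\mu_2=\mu_3$ is $\pi/\sqrt2$ times the optimum. The uniform solution can be slower than EIT at moderate efficiency. Its advantage is in the final stage of the conversion.

\section{Summary}

The rate of resonant three-wave mixing is limited by the competition of three transitions for one set of populations. We have turned this fact into a bound on the generated photon number that holds for the full Maxwell-Bloch equations, including broadening and decay. Exact solutions show that for long pulses it gives the best possible yield, for every smooth nonvanishing envelope. The best scheme uses the dark state where the three fields are balanced and maximum coherence where one dominates. It converts equal pumps completely at the finite density-length product (\ref{Zc}), and no scheme can do so with fewer atoms.

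The solutions that reach the bound need more than the bound itself. They assume negligible relaxation and broadening, and control of the detunings and mismatch along the medium. For shaped pulses these controls also vary in time. The preparation sequence proves that the required states can be reached, but it is not meant as an experimental design. We have not studied the stability of the solutions, or the best length attainable with uniform controls.

\begin{thebibliography}{99}
\bibitem{harris} S.~E. Harris, J.~E. Field, and A.~Imamo\u{g}lu, Phys. Rev. Lett. \textbf{64}, 1107 (1990).
\bibitem{jain} M.~Jain, H.~Xia, G.~Y. Yin, A.~J. Merriam, and S.~E. Harris, Phys. Rev. Lett. \textbf{77}, 4326 (1996).
\bibitem{KF} E.~A. Korsunsky and M.~Fleischhauer, Phys. Rev. A \textbf{66}, 033808 (2002); arXiv:quant-ph/0204089. See the references therein for the origin of the Hamiltonian method.
\bibitem{KHMB} E.~A. Korsunsky, T.~Halfmann, J.~P. Marangos, and K.~Bergmann, Eur. Phys. J. D \textbf{23}, 167 (2003); arXiv:quant-ph/0209161.
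\bibitem{stef} D.~Stefanatos, A.~Smponias, H.~R. Hamedi, and E.~Paspalakis, arXiv:2112.13615.
\bibitem{jia} N.~Jia, H.~R. Hamedi, and J.~Qian, arXiv:2509.12827.
\bibitem{porat} G.~Porat and A.~Arie, J. Opt. Soc. Am. B \textbf{30}, 1342 (2013).
\bibitem{zhu} J.-J. Zhu, K.~Liu, X.~Chen, and S.~Gu\'erin, arXiv:2303.15359.
\bibitem{bottema} O.~Bottema \textit{et al.}, \textit{Geometric Inequalities} (Wolters-Noordhoff, Groningen, 1969).
\bibitem{sta} D.~Gu\'ery-Odelin \textit{et al.}, Rev. Mod. Phys. \textbf{91}, 045001 (2019). For inverse engineering of the phase mismatch in crystals, see C.~Zhang, Z.~Wang, and H.~Liu, arXiv:2206.12207.
\end{thebibliography}

\end{document}
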